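\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{C}_{\mathcal{G}_1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A Counting Proof for Double-Node-Erasure-Correcting Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code over graphs stores a symbol on each edge of a complete graph with self loops, and a failed node erases every edge that touches it. Yohananov and Yaakobi constructed, for each prime $n\geq5$, a binary code on $n$ nodes that corrects two node failures with the least possible redundancy, $2n-1$. We give a short proof of their theorem, for their original code and for every pair of failed nodes. An erasure pattern that blocks decoding would give two descriptions of one subset of $\Z_n$, and adding up its elements shows that this subset is empty. The proof also supplies a decoder. The same count proves the correctness of the later code of Yohananov, Efron, and Yaakobi in one paragraph.
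\end{abstract}

\section{Introduction}

In some information systems the data sits on the links between units, so that the loss of a unit destroys all of its links. Yohananov and Yaakobi~\cite{YY17,YY19} introduced \emph{codes over graphs} to model such systems. Two failures among $n$ nodes erase $2n-1$ edges, so at least $2n-1$ redundancy symbols are needed to correct them. The main theorem of~\cite{YY17} states that an explicit binary code $\CG$ attains this bound for every prime $n\geq 5$.

Like the EVENODD~\cite{EVENODD} and RDP~\cite{RDP} array codes, $\CG$ combines row parities with diagonal parities. The proof in~\cite{YY17} traces two chains of erased edges that alternate between these parities. It computes the lengths of the chains by modular inversion, locates the self loops on them, and verifies the decoding by an induction with several cases. That version leaves out the failures which involve a redundancy node.

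The simplest earlier proof known to us that optimal binary codes exist at these lengths is due to Yohananov, Efron, and Yaakobi~\cite{YEY}. They replace $\CG$ by a more symmetric code $\cC_2$. Following Blaum and Roth~\cite{BR}, they translate its constraints into identities in $\F_2[x]/(x^n-1)$, which they solve by a coprimality argument for each value of the self loops. Their decoder is developed and proved separately. Recently, Zabokritskiy~\cite{Z26} extended $\cC_2$ to more failures, by evaluating its constraints at roots of unity. Our comparisons refer to the arXiv versions of these papers.

In this paper we prove the theorem for $\CG$ itself. The diagonal parities say that the neighbors of the two failed nodes, within a blocking pattern, form two sets that are translates of each other. The row parities say that these sets coincide, up to one exchange caused by the self loops. Both observations appear in other forms in~\cite[Claim~1]{YY17} and~\cite[Claim~1]{YEY}. Our contribution is to finish from them in one step, by the familiar device of summing the elements of a set modulo $n$. This replaces both the chains and the polynomials. We phrase the argument in terms of the stopping sets of Di \emph{et al.}~\cite{Di}, so it also shows that the peeling decoder of Luby \emph{et al.}~\cite{Luby} succeeds. No result from these papers is assumed.

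Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:double} contains the whole proof of the theorem of~\cite{YY17}. Section~\ref{sec:sym} applies the same count to $\cC_2$, for a direct comparison with~\cite{YEY}.

\section{Definitions and Preliminaries}\label{sec:defs}

We identify the nodes with the elements of $\Z_n=\{0,1,\ldots,n-1\}$, and all arithmetic on nodes is modulo $n$. An \emph{edge} is an unordered pair $(k,\ell)$ of nodes, where $k=\ell$ is allowed. A binary \emph{graph} is a labeling $L$ of the $\binom{n+1}{2}$ edges by elements of $\F_2$, and a \emph{code over graphs} is a set $\cC$ of such labelings. Its \emph{redundancy} is $r=\binom{n+1}{2}-\log_2|\cC|$. The failure of node $i$ erases the labels on
\[
F_i=\{(i,k)\mid k\in\Z_n\}.
\]

\begin{definition}
A code over graphs is \textbf{double-node-erasure-correcting} if, for all $i\neq j$, each of its graphs is determined by its labels outside $F_i\cup F_j$.
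\end{definition}

Since $|F_i\cup F_j|=2n-1$, such a code satisfies
\begin{equation}\label{eq:bound}
r\geq 2n-1,
\end{equation}
and it is \emph{optimal} if equality holds.

The codes below are given by lists of edge sets, called \emph{constraint sets}, on each of which the labels must sum to zero. The \emph{peeling decoder} repeats the following step for as long as it can: find a constraint set with exactly one unknown label, and solve for that label.

\begin{definition}
A set $H$ of edges is a \textbf{stopping set} if no constraint set contains exactly one edge of $H$.
\end{definition}

Thus the edges that remain unknown when the decoder halts form a stopping set.

\section{Double-Node-Erasure-Correcting Codes}\label{sec:double}

Let $n\geq5$ be prime, and write $a=n-2$ and $b=n-1$ for the two redundancy nodes. The $2n-1$ constraint sets of~\cite{YY17} are
\begin{align*}
S_m&=\{(m,\ell)\mid \ell\neq b\},\qquad m\notin\{a,b\},\\
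S_a&=\{(\ell,\ell)\mid \ell\neq b\},
\end{align*}
and, for $m\in\Z_n$, the diagonals
\[
D_m=\{(k,\ell)\mid k,\ell\neq a,\ k+\ell=m\}\cup\{(a,b)\}.
\]

\begin{example}\label{ex:five}
For $n=5$ we have $a=3$ and $b=4$. Writing $k\ell$ for the edge $(k,\ell)$, the sets are
\begin{align*}
S_0&=\{00,01,02,03\}, & D_0&=\{00,14,34\},\\
S_1&=\{01,11,12,13\}, & D_1&=\{01,24,34\},\\
S_2&=\{02,12,22,23\}, & D_2&=\{02,11,34\},\\
S_3&=\{00,11,22,33\}, & D_3&=\{12,44,34\},\\
   &                  & D_4&=\{04,22,34\}.
\end{align*}
\end{example}

\begin{lemma}\label{lem:stop}
For all $i\neq j$, every stopping set $H\subseteq F_i\cup F_j$ is empty.
\end{lemma}

\begin{IEEEproof}
Each constraint set contains exactly one edge of $F_a$, namely $(a,m)$ in $S_m$ and $(a,b)$ in $D_m$, and every edge of $F_a$ occurs in this way. So a stopping set inside $F_a$ is empty, and it suffices to show that $H'=H\setminus F_a$ is empty.

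\smallskip
\textbf{Case 1: $i,j\notin\{a,b\}$.} Here $(a,b)\notin H$. Let
\[
A=\{k\mid (i,k)\in H'\},\qquad B=\{k\mid (j,k)\in H'\}.
\]
The diagonal $D_{i+j}$ meets $F_i\cup F_j$ only in $(i,j)$, so $(i,j)\notin H$. Thus $a,j\notin A$ and $a,i\notin B$. A diagonal $D_m$ contains one edge of $H$ at node $i$ if $m\in i+A$, one at node $j$ if $m\in j+B$, and no others. Hence
\begin{equation}\label{eq:shift}
i+A=j+B,
\end{equation}
and in particular $|A|=|B|$.

For $k\notin\{i,j,a,b\}$, the set $S_k$ meets $F_i\cup F_j$ in $\{(i,k),(j,k)\}$, so $k\in A$ if and only if $k\in B$. The set $S_a$ meets $F_i\cup F_j$ in $\{(i,i),(j,j)\}$, so $i\in A$ if and only if $j\in B$. Since $|A|=|B|$, the one remaining node $b$ lies in both sets or in neither. Therefore \emph{$B$ is obtained from $A$ by replacing $i$, if it is present, with $j$.}

Let $\eps=1$ if $i\in A$ and $\eps=0$ otherwise, so that $\sum_{k\in B}k=\sum_{k\in A}k+\eps(j-i)$. Summing the elements on each side of~\eqref{eq:shift} and subtracting gives
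\begin{equation}\label{eq:count}
(|A|+\eps)(j-i)\equiv0\pmod n.
\end{equation}
As $n$ is prime, it divides $|A|+\eps$. But $a,j\notin A$, so $|A|+\eps\leq n-1$. Hence $A$, $B$, and $H'$ are empty.

\smallskip
\textbf{Case 2: $a$ or $b$ is in $\{i,j\}$.} We first find a node $c\neq a$ with $H'\subseteq F_c$. If $a\in\{i,j\}$, let $c$ be the other failed node. Otherwise, say $j=b$, and let $c=b$. Indeed, an edge of $H'\setminus F_b$ would have the form $(i,k)$ with $k\notin\{a,b\}$, and it would be the only edge of $H$ in $S_k$ (if $k\neq i$) or in $S_a$ (if $k=i$).

Each edge of $H'$ now has the form $(c,k)$ with $k\neq a$, and the only diagonal containing it is $D_{c+k}$. So $D_{c+a}$ contains no edge of $H'$, which forces $(a,b)\notin H$. But then any $(c,k)\in H'$ would be the only edge of $H$ in $D_{c+k}$. Hence $H'$ is empty.
\end{IEEEproof}

\begin{construction}[Yohananov and Yaakobi~\cite{YY17}]
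For a prime $n\geq 5$, the code $\CG$ consists of the binary graphs whose labels sum to zero on every $S_m$, $m\neq b$, and on every $D_m$, $m\in\Z_n$.
\end{construction}

\begin{theorem}\label{th:main}
For every prime $n\geq5$, the binary code $\CG$ is double-node-erasure-correcting and optimal. The peeling decoder corrects any two node failures.
\end{theorem}

\begin{IEEEproof}
Suppose that nodes $i$ and $j$ fail, and run the peeling decoder. The edges that remain unknown form a stopping set in $F_i\cup F_j$, so by Lemma~\ref{lem:stop} there are none. The code is defined by $2n-1$ linear constraints, so $r\leq2n-1$, and equality holds by~\eqref{eq:bound}.
\end{IEEEproof}

The decoder takes $O(n^2)$ operations if it keeps a count of the unknown labels in each constraint set, since each of its $2n-1$ steps then costs $O(n)$. The code is also systematic. By the case $\{i,j\}=\{a,b\}$, restriction to the $\binom{n-1}{2}$ edges among the first $n-2$ nodes is injective on $\CG$. It is therefore bijective, because $\CG$ has dimension $\binom{n+1}{2}-(2n-1)=\binom{n-1}{2}$.

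\begin{example}
If nodes $0$ and $1$ fail in Example~\ref{ex:five}, one run of the decoder uses the sets
\[
D_1,\ D_3,\ S_2,\ D_2,\ S_3,\ D_0,\ D_4,\ S_0,\ S_1
\]
to recover the edges $01$, $12$, $02$, $11$, $00$, $14$, $04$, $03$, $13$, in this order.
\end{example}

Lemma~\ref{lem:stop} does not involve the alphabet, so the same constraints give an optimal code over every finite field. Its proof is also valid for any two distinct nodes $a$ and $b$. In particular, it covers the variant with $a=n-1$ and $b=n-2$ that is used for directed graphs in~\cite{YYdir}.

\section{The Symmetric Construction}\label{sec:sym}

The code of~\cite{YEY} has no distinguished nodes, so the count above applies to it without any division into cases.

\begin{construction}[Yohananov, Efron, and Yaakobi~\cite{YEY}]
The code $\cC_2$ consists of the binary graphs whose labels sum to zero, for every $m\in\Z_n$, on each of
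\[
S'_m=\{(m,\ell)\mid\ell\neq m\},\quad D'_m=\{(k,\ell)\mid k+\ell=m\}.
\]
\end{construction}

\begin{theorem}[\cite{YEY}]
For every odd prime $n$, the code $\cC_2$ is double-node-erasure-correcting and optimal.
\end{theorem}

\begin{IEEEproof}
Suppose that two graphs of $\cC_2$ differ exactly on a set $H\subseteq F_i\cup F_j$. Then $H$ meets every constraint set in an even number of edges. Let $A=\{k\mid(i,k)\in H\}$, $B=\{k\mid(j,k)\in H\}$, and $\eps=|A\cap\{i\}|$. As before, the diagonals give $(i,j)\notin H$ and $i+A=j+B$. The sets $S'_k$ with $k\notin\{i,j\}$ show that $A$ and $B$ agree outside $\{i,j\}$. Since $|A|=|B|$, it follows that $i\in A$ if and only if $j\in B$. Summing the elements again gives~\eqref{eq:count}, so $n$ divides $|A|+\eps$. This number is at most $n$, as $j\notin A$, and it is even, as $|H\cap S'_i|=|A|-\eps$. Since $n$ is odd, it is zero, and $H$ is empty. Finally, the $n$ constraints $S'_m$ sum to zero over $\F_2$, so $r\leq 2n-1$, and equality holds by~\eqref{eq:bound}.
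\end{IEEEproof}

\end{document}
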